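# A direct proof of the discrete quantum Drinfeld–Sokolov correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunspan proved that two quantum continued fractions define a birational embedding of a quantum homogeneous space into the phase space of the lattice sine-Gordon system. The embedding carries an explicit family of derivations to the adjoint action of the local integrals of motion. We give a short, self-contained proof that uses no quantum groups, no cohomology and no reduction to the classical case. A telescoping sum of $q$-logarithms computes all the Hamiltonian flows in closed form. The rest follows from the one-step recursion of the continued fractions.

## 1. The theorem

### 1.1 Definitions

Let $R=\Bbbk[q^{\pm1}]$, where $q$ is an indeterminate and $\Bbbk$ is $\mathbb Z$, $\mathbb Q$ or $\mathbb C$. Let $K$ be the fraction field of $R$, and put $[n]=(q^n-1)/(q-1)$.

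Throughout, $s$ and $t$ are central variables. **For a power series $f$ in one variable, $f$ means $f(s)$ and $\tilde f$ means $f(t)$.** The definitions below are those of [G2]. In (4) and (5), the variables of that paper are $\mu=-1/s$ and $\lambda=-1/t$.

**The phase space.** Let $A$ be the $R$-algebra generated by $z_j^{\pm1}$, $j\in\mathbb Z$, with relations
$$z_iz_j=q^{(-1)^{i+j}}z_jz_i\qquad(i<j).$$
This is the algebra $A_q$ of [G2], with $x_i=z_{2i-1}$ and $y_i=z_{2i}$. It is a quantum torus, so the ordered Laurent monomials form an $R$-basis and $A$ is a domain. Let $T$ be the translation $z_j\mapsto z_{j+2}$, and put
$$a_j=z_j^{-1},\qquad e_j=(z_jz_{j+1})^{-1}=a_{j+1}a_j .$$
The quantum continued fractions $P_j,Q_j\in 1+sA[[s]]$ are determined, order by order in $s$, by
$$P_j=(1-sP_{j-1}e_{j-1})^{-1},\qquad Q_j=(1-se_jQ_{j+1})^{-1}.\tag{1}$$

**The integrals of motion.** Their densities $\psi_n$ are given by
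$$\sum_{n\ge1}\frac{\psi_n}{[n]}s^n=\ln_qQ_1+\ln_qQ_2,\qquad \ln_qf=\sum_{p\ge1}\frac{(1-f^{-1})^p}{[p]}.\tag{2}$$
The integral $I_n$ is the class of $\psi_n$ modulo the image of $T-1$. It acts by the derivation
$$\operatorname{ad}(I_n)=\frac1{q-1}\sum_{k\in\mathbb Z}[T^k\psi_n,\ \cdot\ ].\tag{3}$$
On any given element, only finitely many terms are nonzero. We regard (3) at first as a derivation of $A_K=K\otimes_RA$; the proof will show that it preserves $A$.

**The quantum homogeneous space.** Let $B=\mathbb C[H_-\backslash B_-]_q$ denote the $R$-algebra generated by the coefficients of $u=\sum_{i\ge1}u_is^{i-1}$ and $m=\sum_{i\ge1}m_is^{i-1}$, with relations
$$(t\tilde u-su)(\tilde u-u)=q\,(\tilde u-u)(t\tilde u-su),\tag{4a}$$
$$(t\tilde m-sm)(\tilde m-m)=q^{-1}(\tilde m-m)(t\tilde m-sm),\tag{4b}$$
$$\tilde u\,m=q^{-1}m\,\tilde u.\tag{4c}$$
Put $v=sm(1-s\,um)^{-1}$ and $w=su(1-s\,mu)^{-1}$. The series $H=\sum_{n\ge1}H_ns^n$ is prescribed on the generators by
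$$H\tilde u=\frac{t\tilde u-su}{t-s}\,v\,\tilde u-s\,\frac{\tilde u-u}{t-s}\,(1+vu),\tag{5a}$$
$$H\tilde m=s\,(1+mw)\,\frac{\tilde m-m}{t-s}-\tilde m\,w\,\frac{t\tilde m-sm}{t-s}.\tag{5b}$$
We do not assume that (5) is compatible with (4).

### 1.2 Statement

**Theorem.**

**(a)** *The assignment $u\mapsto P_0a_0$, $m\mapsto a_1Q_1$ defines an injective algebra homomorphism $\mathrm{DS}:B\to A$. Both algebras are Ore domains, and $\mathrm{DS}$ induces an isomorphism of their skew fields of fractions.*

**(b)** *Formulas (5) define derivations $H_n$ of $B$, and*
$$\mathrm{DS}\circ H_n=\operatorname{ad}\bigl(I_n/[n]\bigr)\circ\mathrm{DS}\qquad(n\ge1).$$

**(c)** *The $H_n$ commute with one another, and so do the $\operatorname{ad}(I_n)$.*

This is Theorem 1 of [G2], together with the existence and commutativity of the $H_n$, which are established separately there.

**Normalization.** In [G2] the identity in (b) is printed without the factor $[n]$. With the printed definitions (2), (3) and (5), the factor is necessary. Indeed, (5a) at $t=0$ gives
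$$H_2u_1=u_1(m_1u_1)^2+u_1m_2u_1-u_3,$$
and the monomial $a_0e_0^2$ has coefficient $1$ in the image of this element. On the other hand,
$$\psi_2=e_1^2+e_2^2+[2](e_1e_2+e_2e_3),\qquad [e_0^2,a_0]=(q^2-1)a_0e_0^2,$$
so the same monomial has coefficient $[2]$ in $\operatorname{ad}(I_2)(a_0)$. The printed identity is correct once $I_n$ is normalized as the class of the $n$-th Taylor coefficient of (2).

### 1.3 Previous work and what is new

The classical correspondence is due to Enriquez and Feigin [EF]. Grunspan found the quantum densities (2) in [G1] and proved the quantum correspondence in [G2]. His is the only proof I know of. It has five main ingredients:

1. an $R$-matrix algebra and quantum Schubert cells, to construct $\mathrm{DS}$;
2. extensions of $A$ and $B$ by half screening charges, carrying an action of a Borel subalgebra of $U_q\widehat{\mathfrak{sl}}_2$;
3. a normal-ordering computation in three spectral parameters, to show that the $H_n$ exist;
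4. a $(q-1)$-adic Ore localization, to extend the $H_n$ to $A$;
5. a classification of the derivations commuting with the Borel action, which rests on [EF] and [G1].

There is related later work on the subalgebra generated by the $e_j$, which is the quantum Volterra algebra. Carpentier, Mikhailov and Wang [CMW] put the quantum Volterra hierarchy in Heisenberg form by calculating with Gaussian binomial coefficients; see also [WCM]. Their Heisenberg equations are a counterpart, for the $e_j$, of Proposition 2 below.

The new contribution here is the proof, which needs none of the five ingredients. Instead of constructing $H_n$ on $B$, extending it and recognizing it, we compute $\operatorname{ad}(I_n)$ on $A$ and restrict it. The computation gives
$$\sum_{n\ge1}\frac{s^n}{[n]}\operatorname{ad}(I_n)(z_j)=s\,(G_{j-1}-G_{j+1}),$$
where $G_j$ is a two-sided continued fraction. No Taylor coefficient of (2) has to be evaluated. We also obtain the Ore condition over $R$ itself, without completing at $q=1$.

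Three known ideas are used.

- The series $U_j$, $M_j$, $G_j$ below are noncommutative versions of the Weyl functions and the diagonal Green function of a Jacobi matrix. These are standard tools for the classical Toda hierarchy; see, for example, [GH].
- Identity (17) is a form of the functional equation of the $q$-logarithm; see Koornwinder [K, §6].
- The growth argument for the Ore condition goes back to Jategaonkar [J].

We prove everything we need from these sources. The only general result quoted is Ore's theorem: a domain in which any two nonzero elements have a nonzero common right multiple and a nonzero common left multiple has a skew field of fractions.

## 2. The continued fractions

Grade $A$ by $\deg z_j=(-1)^{j+1}$. Suppose $f$ and $g$ are homogeneous, $f$ involves only sites $\le j$, and $g$ involves only sites $>j$. The defining relations give
$$fg=q^{\deg f\,\deg g}\,gf.\tag{6}$$

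The series $P_j$ and $Q_j$ have degree $0$. They involve only sites $\le j$ and $\ge j$, respectively. Put
$$U_j=P_ja_j,\qquad M_j=a_jQ_j,$$
so that $\mathrm{DS}$ is to send $u$ to $U_0$ and $m$ to $M_1$. The three elements $U_{j-1}$, $z_j$, $M_{j+1}$ have the same degree $\pm1$. By (6),
$$U_{j-1}z_j=qz_jU_{j-1},\qquad z_jM_{j+1}=qM_{j+1}z_j,\qquad U_{j-1}M_{j+1}=qM_{j+1}U_{j-1}.\tag{7}$$
Also by (6), $a_j$ commutes with $P_{j-1}$ and $Q_{j+1}$. Hence
$$\begin{aligned}X_j&:=1-Q_j^{-1}=se_jQ_{j+1}=sM_{j+1}a_j,\\ Y_j&:=1-P_j^{-1}=sP_{j-1}e_{j-1}=sa_jU_{j-1}.\end{aligned}\tag{8}$$
So (1) takes a form in which $q$ does not appear:
$$U_j^{-1}=z_j-sU_{j-1},\qquad M_j^{-1}=z_j-sM_{j+1}.\tag{9}$$

Define
$$G_j=(z_j-sU_{j-1}-sM_{j+1})^{-1}=(U_j^{-1}-sM_{j+1})^{-1}=(M_j^{-1}-sU_{j-1})^{-1}.\tag{10}$$
Then $G_j=\sum_{k\ge0}s^kU_j(M_{j+1}U_j)^k$ and $G_{j+1}=\sum_{k\ge0}s^kM_{j+1}(U_jM_{j+1})^k$. Comparing these two expansions gives
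$$G_j=U_j+sU_jG_{j+1}U_j,\qquad G_{j+1}=M_{j+1}+sM_{j+1}G_jM_{j+1}.\tag{11}$$

The reflection $z_j\mapsto z_{1-j}$ extends to an $R$-linear anti-automorphism $\varphi$ of $A$, with $\varphi^2=1$. By (9) and (10), it exchanges $U_j$ with $M_{1-j}$, and $G_j$ with $G_{1-j}$.

Finally, introduce the divided differences
$$\delta_j=\frac{\tilde U_j-U_j}{t-s},\qquad \varepsilon_j=\frac{t\tilde U_j-sU_j}{t-s}.$$
They lie in $A[[s,t]]$, are symmetric in $s$ and $t$, and satisfy
$$\varepsilon_j=U_j+t\delta_j=\tilde U_j+s\delta_j.\tag{12}$$
By (9),
$$U_j^{-1}-\tilde U_j^{-1}=(t-s)\varepsilon_{j-1},\qquad\text{hence}\qquad\delta_j=U_j\varepsilon_{j-1}\tilde U_j=\tilde U_j\varepsilon_{j-1}U_j.\tag{13}$$
The constant term of $\varepsilon_j$ is the unit $a_j$. Thus every $\varepsilon_j$ is invertible, and by (13) so is every $\delta_j$.

## 3. Proof of (a)

### 3.1 The relations hold

By (9) and (12), the element $b=\tilde U_j^{-1}+t\varepsilon_{j-1}$ equals $z_j+st\,\delta_{j-1}$. Using $\varepsilon_j=U_j+t\delta_j$ and the two expressions for $\delta_j$ in (13), we get
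$$\delta_j^{-1}\varepsilon_j=b\,\varepsilon_{j-1}^{-1},\qquad \varepsilon_j\delta_j^{-1}=\varepsilon_{j-1}^{-1}\,b.$$
Put $C_j=\varepsilon_j\delta_j-q\delta_j\varepsilon_j$. Since $\varepsilon_{j-1}z_j=qz_j\varepsilon_{j-1}$ by (6),
$$\delta_j^{-1}C_j\delta_j^{-1}=\varepsilon_{j-1}^{-1}\bigl(\varepsilon_{j-1}b-qb\,\varepsilon_{j-1}\bigr)\varepsilon_{j-1}^{-1}=st\;\varepsilon_{j-1}^{-1}C_{j-1}\varepsilon_{j-1}^{-1}.$$
Iterating, we see that $C_j$ is divisible by every power of $st$. So $C_j=0$.

For $j=0$ this is (4a) for $U_0$. Applying $\varphi$ gives (4b) for $M_1$. Relation (4c) is a case of (6). Hence $\mathrm{DS}$ is a well-defined homomorphism.

### 3.2 Injectivity

List the generators of $B$ and the variables $a_j$ as
$$(g_1,g_2,g_3,g_4,\dots)=(u_1,m_1,u_2,m_2,\dots),\qquad (c_1,c_2,c_3,c_4,\dots)=(a_0,a_1,a_{-1},a_2,\dots).$$
We show that the monomials $g_1^{n_1}\cdots g_r^{n_r}$ span $B$ and have linearly independent images.

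*Spanning.* In $B[[s,t]]$ put
$$\varepsilon=\frac{t\tilde u-su}{t-s}=u+t\,\frac{\tilde u-u}{t-s}=\sum_{k,l\ge0}u_{k+l+1}s^kt^l.$$
Then $[\varepsilon,\tilde u-u]=[u,\tilde u]$. Since $t-s$ is not a zero divisor, (4a) gives
$$[u,\tilde u]=(1-q^{-1})\,\varepsilon\,(\tilde u-u).$$
For $i<j$, the coefficient of $s^{i-1}t^{j-1}$ yields
$$u_ju_i=q^{-1}u_iu_j-(1-q^{-1})\sum_{i<k<j}u_ku_{i+j-k}.\tag{14}$$
Every word on the right is lexicographically smaller than $u_ju_i$ and has the same length. So repeated use of (14) terminates, and expresses any word in the $u_i$ through words with nondecreasing indices. The same holds for the $m_i$, with $q^{-1}$ in place of $q$. By (4c), each $u_i$ commutes with each $m_j$ up to a power of $q$. Hence the stated monomials span $B$.

*Independence.* By (9), $U_j=a_j+sa_jU_{j-1}U_j$. Induction on $n$ shows that the coefficient of $s^n$ in $U_j$ is
$$a_ja_{j-1}\cdots a_{j-n}\cdots a_{j-1}a_j+(\text{a polynomial in }a_j,\dots,a_{j-n+1}).$$
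The reflected statement holds for $M_j$. Let $A_k$ be the $R$-subalgebra generated by $c_1,\dots,c_k$, with $A_0=R$. It follows that
$$\mathrm{DS}(g_k)=\alpha_kc_k+\beta_k,\qquad \alpha_k,\beta_k\in A_{k-1},\quad\alpha_k\ne0.\tag{15}$$
Since $A$ is a domain, $\mathrm{DS}(g_k)^n$ has degree exactly $n$ in $c_k$. These powers are therefore left linearly independent over $A_{k-1}$. By induction on $r$, the images of the monomials $g_1^{n_1}\cdots g_r^{n_r}$ are linearly independent over $R$. So $\mathrm{DS}$ is injective.

### 3.3 Fraction fields

Every $R$-subalgebra $S\subseteq A$ is an Ore domain. To see this, suppose that $f,g\in S$ are nonzero and $fS\cap gS=0$. Then $fx+gy=0$ with $x,y\in S$ forces $x=y=0$. By induction on $n$, the $2^n$ words of length $n$ in $f$ and $g$ are linearly independent over $R$.

These words are combinations of Laurent monomials in a fixed finite set of variables, with exponents $O(n)$. The number of such monomials is polynomial in $n$, a contradiction. The left Ore condition follows in the same way.

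Thus $A$ and $B\cong\mathrm{DS}(B)$ have skew fields of fractions, and $\operatorname{Frac}\mathrm{DS}(B)\subseteq\operatorname{Frac}A$. By (15),
$$c_k=\alpha_k^{-1}\bigl(\mathrm{DS}(g_k)-\beta_k\bigr),$$
so by induction the smaller field contains every $c_k$. The two fields are equal. This proves (a). ∎

## 4. The Hamiltonian flows in closed form

Put
$$\ell(Z)=\sum_{p\ge1}\frac{Z^p}{q^p-1},\qquad\text{so that}\qquad \ell(qZ)-\ell(Z)=Z(1-Z)^{-1}.$$

**Lemma 1.** *Let $X,Y\in sA_K[[s]]$ satisfy $XY=qYX$, and put $Z=X+Y$. Then*
$$\ell(X+qY)-\ell(Z)=Y(1-Z)^{-1},\qquad \ell(qX+Y)-\ell(Z)=(1-Z)^{-1}X,\tag{16}$$
$$\ell(Z)=\ell(X)+\ell\bigl(Y(1-X)^{-1}\bigr)=\ell(Y)+\ell\bigl((1-Y)^{-1}X\bigr).\tag{17}$$

*Proof.* It suffices to work with formal power series over $K$ in two variables subject only to $XY=qYX$. That algebra has an anti-automorphism exchanging $X$ and $Y$, so we need only prove the first equality in each line.

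Put $Z'=X+qY$. Then $Z'-Z=(q-1)Y$ and $Z'Y=qYZ$. Therefore
$$Z'^{\,p}-Z^p=\sum_{i=0}^{p-1}Z'^{\,i}(Z'-Z)Z^{p-1-i}=(q^p-1)\,YZ^{p-1}.$$
Dividing by $q^p-1$ and summing over $p$ gives (16).

Next put $W=Y(1-X)^{-1}$. Since $1-W=(1-Z)(1-X)^{-1}$,
$$\ell(qW)-\ell(W)=W(1-W)^{-1}=Y(1-Z)^{-1}.$$
Comparing with (16), we see that $\ell(Z)-\ell(W)$ is invariant under $Y\mapsto qY$. As $q$ is not a root of unity, this series does not involve $Y$. Setting $Y=0$ shows that it equals $\ell(X)$. ∎

Let $D_n=\operatorname{ad}(I_n)/[n]$ and $D=\sum_{n\ge1}D_ns^n$. By (8), $\ln_qQ_k=(q-1)\ell(X_k)$. So (2) and (3) say that
$$D=\sum_{k\in\mathbb Z}[\ell(X_k),\ \cdot\ ].$$
The coefficient of $s^n$ in $\ell(X_k)$ has degree $0$ and involves only the sites $k,\dots,k+n$. By (6), the sum is therefore finite on any given element, at each order in $s$.

**Proposition 2.** *For every $j$,*
$$Dz_j=s\,(G_{j-1}-G_{j+1}).\tag{18}$$
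*In particular, each $D_n$ preserves $A$, and $\varphi D_n=-D_n\varphi$.*

*Proof.* We first reduce the sum defining $Dz_j$ to a single commutator. By (7) and (8), $X_kY_k=qY_kX_k$. Put $W_k=sP_ke_kQ_{k+1}$. By (8),
$$Y_k(1-X_k)^{-1}=Y_kQ_k=W_{k-1},\qquad (1-Y_k)^{-1}X_k=P_kX_k=W_k.$$
So (17) reads
$$\ell(X_k+Y_k)=\ell(X_k)+\ell(W_{k-1})=\ell(Y_k)+\ell(W_k).$$
This telescopes. For $N>|j|$,
$$\sum_{k=-N}^{N}\ell(X_k)=-\ell(W_{-N-1})+\sum_{k=-N}^{j-1}\ell(Y_k)+\ell(X_j+Y_j)+\sum_{k=j+1}^{N}\ell(X_k).$$
All terms have degree $0$. The two sums on the right involve only sites $<j$ and $>j$, respectively, so they commute with $z_j$. For fixed $n$ and large $N$, the coefficient of $s^n$ in $\ell(W_{-N-1})$ also involves only sites $<j$. Hence
$$Dz_j=[\ell(X_j+Y_j),z_j].$$

To evaluate this, put $X=sa_jM_{j+1}$ and $Y=sa_jU_{j-1}$. By (7), (8) and (10), we have $XY=qYX$ and
$$X_j+Y_j=qX+Y,\qquad a_j(X_j+Y_j)z_j=X+qY,\qquad (1-X-Y)^{-1}=G_jz_j.$$
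Now (16) gives
$$Dz_j=z_j\bigl(\ell(X+qY)-\ell(qX+Y)\bigr)=sU_{j-1}G_jz_j-sz_jG_jM_{j+1}.$$
Substitute $z_j=G_j^{-1}+sU_{j-1}+sM_{j+1}$. The two terms $s^2U_{j-1}G_jM_{j+1}$ cancel, leaving
$$Dz_j=s\,(U_{j-1}+sU_{j-1}G_jU_{j-1})-s\,(M_{j+1}+sM_{j+1}G_jM_{j+1}).$$
By (11), this is (18).

The right side of (18) has coefficients in $A$, so $D_n$ preserves $A$. Finally, $\varphi D_n\varphi$ and $-D_n$ are derivations, and they agree on each $z_j$ because $\varphi(G_j)=G_{1-j}$. ∎

## 5. Proof of (b)

We let $D$ act coefficientwise on series in $t$. By (10), $\mathrm{DS}(v)=sG_1$ and $\mathrm{DS}(w)=sG_0$. So the image under $\mathrm{DS}$ of the right side of (5a) is $sF_0$, where
$$F_j=\varepsilon_jG_{j+1}\tilde U_j-\delta_j\,(1+sG_{j+1}U_j).$$

**Proposition 3.** *For every $j$, $D\tilde U_j=sF_j$.*

*Proof.* We show that both sides satisfy the same recursion. Applying $D$ to $\tilde U_j^{-1}=z_j-t\tilde U_{j-1}$ and using (18) gives
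$$\tilde U_j^{-1}(D\tilde U_j)\tilde U_j^{-1}=s\,(G_{j+1}-G_{j-1})+t\,D\tilde U_{j-1}.\tag{19}$$

Now rewrite $F_j$ in the two ways offered by (12). Substituting $t\delta_j=\varepsilon_j-U_j$ and using (11), we get
$$\begin{aligned}tF_j&=\varepsilon_jG_{j+1}(t\tilde U_j-sU_j)-\varepsilon_j+U_j+sU_jG_{j+1}U_j\\&=G_j+(t-s)\,\varepsilon_jG_{j+1}\varepsilon_j-\varepsilon_j.\end{aligned}\tag{20}$$
Substituting $\varepsilon_j=\tilde U_j+s\delta_j$ instead, we get
$$F_j=\tilde U_jG_{j+1}\tilde U_j+s(t-s)\,\delta_jG_{j+1}\delta_j-\delta_j.$$
By (13),
$$\tilde U_j^{-1}\delta_j=\varepsilon_{j-1}U_j,\qquad \delta_j\tilde U_j^{-1}=U_j\varepsilon_{j-1},\qquad U_j\tilde U_j^{-1}=1-(t-s)U_j\varepsilon_{j-1}.$$
Therefore
$$\begin{aligned}\tilde U_j^{-1}F_j\tilde U_j^{-1}&=G_{j+1}+(t-s)\,\varepsilon_{j-1}\bigl(sU_jG_{j+1}U_j+U_j\bigr)\varepsilon_{j-1}-\varepsilon_{j-1}\\&=G_{j+1}-G_{j-1}+tF_{j-1},\end{aligned}$$
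where the last step uses (11), and then (20) at $j-1$.

Comparing with (19), the differences $\rho_j=D\tilde U_j-sF_j$ satisfy $\rho_j=t\,\tilde U_j\rho_{j-1}\tilde U_j$. They are divisible by every power of $t$, so they vanish. ∎

Thus $D\tilde U_0$ is the image of the right side of (5a). Since $\varphi D=-D\varphi$, we also have
$$D\tilde M_1=-s\,\varphi(F_0)=s\,(1+sM_1G_0)\,\frac{\tilde M_1-M_1}{t-s}-s\,\tilde M_1G_0\,\frac{t\tilde M_1-sM_1}{t-s},$$
which is the image of the right side of (5b).

So each $D_n$ maps the generators of $\mathrm{DS}(B)$ into $\mathrm{DS}(B)$, and restricts to a derivation of that subalgebra. Since $\mathrm{DS}$ is injective,
$$H_n=\mathrm{DS}^{-1}\circ D_n\circ\mathrm{DS}$$
is a derivation of $B$. It satisfies (5), which determines it. This proves (b). ∎

Grunspan's theorem is now proved. Commutativity takes one more short computation.

## 6. Proof of (c)

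Fix $j$ and write
$$G=G_j,\qquad \varepsilon=\varepsilon_{j-1},\qquad \eta=\frac{t\tilde M_{j+1}-sM_{j+1}}{t-s}.$$
By (10), $(t-s)(\varepsilon+\eta)=G^{-1}-\tilde G^{-1}$. Proposition 3, formula (20) and their reflections give
$$tD\tilde U_{j-1}=s\bigl(G_{j-1}+(t-s)\varepsilon G\varepsilon-\varepsilon\bigr),\qquad tD\tilde M_{j+1}=-s\bigl(G_{j+1}+(t-s)\eta G\eta-\eta\bigr).$$
Apply $D$ to $\tilde G^{-1}=z_j-t\tilde U_{j-1}-t\tilde M_{j+1}$. By (18), the terms $G_{j\pm1}$ cancel. Using $\varepsilon G\varepsilon-\eta G\eta=\varepsilon G(\varepsilon+\eta)-(\varepsilon+\eta)G\eta$, we obtain
$$\tilde G^{-1}(D\tilde G)\tilde G^{-1}=s\bigl((t-s)(\varepsilon G\varepsilon-\eta G\eta)-\varepsilon+\eta\bigr)=s\bigl(\tilde G^{-1}G\eta-\varepsilon G\tilde G^{-1}\bigr).$$
Hence
$$D(t\tilde G)=st\,\bigl(G\eta\tilde G-\tilde G\varepsilon G\bigr)=st\left(\frac{\tilde G-G}{t-s}-G\varepsilon\tilde G-\tilde G\varepsilon G\right).$$
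The last expression is symmetric in $s$ and $t$. By (18), so is
$$\sum_{n,p\ge1}s^nt^p\,D_nD_pz_j=D(t\tilde G_{j-1})-D(t\tilde G_{j+1}).$$
Thus the derivation $[D_n,D_p]$ kills every $z_j$, and so it is zero. By (b) and injectivity, $[H_n,H_p]=0$ as well. ∎

## 7. Remarks

**Conservation.** Formula (18) can be written $Dz_j=(1-T)(sG_{j-1})$. So $\operatorname{ad}(I_n)$ sends each $x_i$ and each $y_i$ into the image of $T-1$. This says that $I_n$ commutes with the two screening charges. The result of [G1] that the $I_n$ are integrals of motion is therefore a consequence of the proof.

**Scope.** The paper [G2] also states that the $I_n$ form a basis of the local integrals of motion. It further identifies $B$ and the $H_n$, at $q=1$, with functions and vector fields on $H_-\backslash B_-$. These statements are separate from its Theorem 1, and they are neither used nor reproved here.
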